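\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qp}{\mathcal{Q}_p}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A SHORT PROOF OF BLOW-UP FOR SUPERCRITICAL GKDV]{A SHORT PROOF OF STABLE SELF-SIMILAR BLOW-UP FOR SLIGHTLY $L^2$-SUPERCRITICAL GKDV EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y. Lan's theorem that, for $p>5$ close to $5$, the equation $\partial_tu+(u_{xx}+u|u|^{p-1})_x=0$ has an open set of $H^1$ data which blow up at the self-similar rate, including the description of the singularity. The proof uses one explicit approximate profile, one bootstrap bound and one monotonicity formula. It needs neither exact self-similar solutions nor Strichartz estimates.
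\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $f(u)=u|u|^{p-1}$ with $p\geq5$. We study the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
\partial_tu+(u_{xx}+f(u))_x=0,\quad (t,x)\in[0,T)\times\R,\\
u(0)=u_0\in H^1(\R).
\end{cases}
\end{equation}
The local theory is due to C. E. Kenig, G. Ponce and L. Vega \cite{KPV}, see also N. Strunk \cite{S}. It provides a maximal solution $u\in C([0,T),H^1)$, and if $T<+\infty$ then $\|u_x(t)\|_{L^2}\to+\infty$ as $t\to T$. This solution conserves the mass $\int u^2$ and the energy
$$E(u)=\frac12\int u_x^2-\frac1{p+1}\int|u|^{p+1}.$$
The scaling $u\mapsto\lambda^\alpha u(\lambda^3t,\lambda x)$ preserves the equation and the $\dot H^{\sigma_c}$ norm, where
$$\alpha=\frac2{p-1},\qquad \sigma_c=\frac12-\alpha.$$
Solitary waves are generated by the ground state
\begin{equation}\label{GS}
\Qp(y)=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}\cosh^{-\alpha}\Big(\frac{p-1}2y\Big),\qquad \Qp''+f(\Qp)=\Qp.
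\end{equation}

\subsection{Earlier work on the supercritical problem}
For slightly $L^2$-supercritical Schr\"odinger equations, stable self-similar blow-up was proved by F. Merle, P. Rapha\"el and J. Szeftel \cite{MRS}. For \eqref{CP} with $p>5$, self-similar blow-up was observed numerically by D. B. Dix and W. R. McKinney \cite{DM}. H. Koch \cite{K} then constructed exact self-similar solutions for $p$ close to $5$. They have finite energy but infinite mass.

Blow-up in $H^1$, and its stability, were obtained by Y. Lan \cite{L1}, who later constructed solutions with several blow-up points \cite{L2}. The proof in \cite{L1} truncates a family of Koch's profiles, modulates three parameters and propagates four bounds. These are closed by a monotonicity formula for the energy on the right of the soliton, a second one for a weighted $H^1$ functional, and the inhomogeneous Strichartz estimates of D. Foschi \cite{F}. The weighted functional comes from the study of the case $p=5$ by Y. Martel, F. Merle and P. Rapha\"el \cite{MMR}, and relies on a virial inequality of Y. Martel and F. Merle \cite{MM1}.

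\subsection{Statement of the result}
Our purpose is a simpler proof of \cite[Theorem 1.1]{L1}. We write $Q=\mathcal Q_5$ and obtain it in the following form.

\begin{theorem}[Stable self-similar blow-up]\label{MT}
There are constants $p^*>5$ and $C>0$ with the following property. For $p\in(5,p^*)$, set
$$b^*(p)=\frac{\|Q\|_{L^2}^2}{\|Q\|_{L^1}^2}(p-5),\qquad\delta(p)=C(p-5)^{\frac18}.$$
Then there is a nonempty open set $\mathcal O_p\subset H^1$ such that every solution of \eqref{CP} with $u_0\in\mathcal O_p$ has a finite lifetime $T$, and can be written on $[0,T)$ as
\begin{equation}\label{T0}
u(t,x)=\frac1{\lambda(t)^{\frac2{p-1}}}\big[\Qp+\tilde\e(t)\big]\Big(\frac{x-x(t)}{\lambda(t)}\Big),\qquad\|\tilde\e_y(t)\|_{L^2}\leq\delta(p),
\end{equation}
with $\lambda(t)>0$ and $x(t)\in\R$. In addition:
\begin{enumerate}
\item The center $x(t)$ has a finite limit $x(T)$ as $t\to T$.
\item For all $t\in[0,T)$,
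\begin{equation}\label{T2}
(1-\delta(p))\sqrt[3]{3b^*(p)}\leq\frac{\lambda(t)}{\sqrt[3]{T-t}}\leq(1+\delta(p))\sqrt[3]{3b^*(p)}.
\end{equation}
\item As $t\to T$, $u(t)$ tends to a function $u^*$ in $H^\sigma$ for $0\leq\sigma<\sigma_c$, and therefore in $L^q$ for $2\leq q<q_c=\frac2{1-2\sigma_c}$.
\item For all small $R>0$,
\begin{equation}\label{T4}
(1-\delta(p))\int\Qp^2\leq\frac1{R^{2\sigma_c}}\int_{|x-x(T)|<R}|u^*|^2\leq(1+\delta(p))\int\Qp^2.
\end{equation}
Consequently $u^*\notin L^q$ if $q\geq q_c$.
\end{enumerate}
\end{theorem}

\begin{remark}
The convergence in (3) is stated in \cite{L1} for the spaces $L^q$. The $H^\sigma$ version is the analogue of the one in \cite{MRS}.
\end{remark}

\begin{remark}
Apart from textbook analysis, the only results used without proof are the local theory recalled above and the two classical facts \eqref{WE} below.
\end{remark}

\subsection{Notation}
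Throughout, $b=b^*(p)$ is a small \emph{constant}, so that $b\sim\sigma_c\sim p-5$. Implicit constants are independent of $p$, $u_0$ and time. We write $(\cdot,\cdot)$ for the $L^2$ pairing, $\|\cdot\|_q$ for the $L^q$ norm, $\mathcal S$ for the Schwartz class, and $\jb y=(1+y^2)^{1/2}$. We fix a smooth function $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let
$$\Lambda=\alpha+y\partial_y,\qquad\Lambda_0=\tfrac12+y\partial_y,\qquad V=5Q^4,\qquad L=-\partial_y^2+1-V.$$
By translation and scaling,
\begin{gather}
LQ'=0,\qquad L\Lambda_0Q=-2Q,\qquad(Q,\Lambda_0Q)=0,\label{ID}\\
(g''+f(g),\Lambda g)=-2(1-\sigma_c)E(g).\label{PO}
\end{gather}
Parity and \eqref{ID} give
\begin{equation}\label{ND}
(Q',yQ')=(\Lambda_0Q,y\Lambda_0Q)=0,\qquad(\Lambda_0Q,yQ')=(Q',y\Lambda_0Q)=\|\Lambda_0Q\|_2^2.
\end{equation}
From M. I. Weinstein \cite{W} we quote:
\begin{equation}\label{WE}
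\ker L=\R Q',\qquad(Lg,g)\geq0\ \text{ for all $g\in H^1$ with $(g,Q)=0$}.
\end{equation}
The defect of orthogonality of a function is measured by
$$\ell(g)=|(g,Q)|+|(g,yQ')|+|(g,y\Lambda_0Q)|.$$
Finally, $Z=\dot H^{1/3}\cap\dot H^1$ is the completion of $\mathcal S$ for the norm
$$\|g\|_Z^2=\||D|^{1/3}g\|_2^2+\|g'\|_2^2.$$
It contains $H^1$, and by Sobolev embedding and interpolation,
\begin{equation}\label{SOB}
\|g\|_6+\|g\|_\infty+\||D|^{2/3}g\|_2\lesssim\|g\|_Z\lesssim\|g\|_2^{2/3}\|g'\|_2^{1/3}+\|g'\|_2.
\end{equation}

\subsection{Strategy of the proof}
\subsubsection{The profile and the law (sections 2 and 3)}
A self-similar profile solves $b\Lambda W+(W''-W+f(W))'=0$. As in \cite{MRS}, an approximate solution is enough. We take the first order corrector $P$ of \cite{MMR} and multiply it by $(1-by)^{-\alpha}$. This factor solves the transport part of the equation, and is the left tail found in \cite{K}. The constant $b$ is chosen so that $E(W)=O(b^2)$.

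Only scaling and translation are modulated. As usual in stability theory, the remaining direction $(\e,Q)$ of the error $\e$ is controlled by a conservation law, here the energy. Hence no differential equation for $b$ is needed.

\subsubsection{The monotonicity formula (section 4)}
Following \cite{MMR}, we add an energy to a weighted mass $\int\omega\e^2$, so that the virial quadratic form appears in the time derivative. Our energy carries no weight, and its derivative is read off from the conservation law.

The supercritical difficulty is that rescaling amplifies the mass at the rate $2\sigma_cb\sim b^2$, while a cut-off on the right creates error terms which must be estimated separately. Our main observation is that this rate is so small that no cut-off is needed. We insert in $\omega$ the almost constant factor
$$\jb{by}^{-\theta},\qquad\theta=b^{3/4}.$$
It damps the mass at the rate $b\theta\gg b^2$, at the price of an error $b\theta\cdot b^{-2/3}\|\e\|_Z^2$. Both parts of the $Z$ norm lie above scaling and are damped at a rate of order $b$, which absorbs this error. (The use of a Sobolev norm above scaling is taken from \cite{MRS}.) We obtain $\|\e\|_Z\lesssim b^{9/8}$. Thus $\e$ is uniformly much smaller than $b$, and the nonlinear terms can be bounded crudely.

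\subsubsection{End of the proof (section 5)}
The bound on $\e$ gives the rate, and Duhamel's formula in $L^2$ gives the limit $u^*$. The local mass argument for \eqref{T4} is that of \cite{MRS,L1}.

\section{The profile and the set of initial data}

\subsection{Construction of an explicit approximate profile}
We first recall the construction of $P$ in \cite[Proposition 2.2]{MMR}. Let $J(y)=-\int_y^{+\infty}\Lambda_0Q$. The function $J-LJ=J''+VJ$ belongs to $\mathcal S$, and it is orthogonal to $Q'$ by \eqref{ID}. By \eqref{WE} and the Fredholm alternative, it equals $L\tilde P$ for some $\tilde P\in\mathcal S$. Set $P=J+\tilde P$. Then $P$ is bounded and decays rapidly at $+\infty$, $P'\in\mathcal S$, and $LP=J$. Since $J(-\infty)=\frac12\int Q$, we have
\begin{equation}\label{P}
(LP)'=\Lambda_0Q,\qquad(P,Q)=-\tfrac12(LP,\Lambda_0Q)=-\tfrac12(J,J')=\tfrac1{16}\|Q\|_1^2.
\end{equation}

Let $\tau(z)$ be equal to $(1-z)^{-\alpha}$ for $z\leq0$, to $\chi(4z)(1-z)^{-\alpha}$ for $0\leq z<1$, and to $0$ for $z\geq1$. This function is smooth, and
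\begin{equation}\label{TAU}
\tau(0)=1,\qquad|\tau^{(k)}(z)|\lesssim_k\jb z^{-\alpha-k},\qquad\Lambda\tau=\tau'\ \text{ on }(-\infty,0].
\end{equation}
We define the profile $W$ and its error $\Psi$ by
\begin{gather*}
W=\Qp+w,\qquad w(y)=bP(y)\tau(by),\\
K=W''+f(W),\qquad\Psi=b\Lambda W-W'+K'.
\end{gather*}

\begin{lemma}[Properties of the profile]\label{PR}
For $b$ small:
\begin{enumerate}
\item $\|w\|_\infty+\|w'\|_2\lesssim b$ and $\|W\|_6\lesssim1$. Moreover $W\in Z$, and $\chi(2^{-j}\cdot)W\to W$ in $Z$ and in $L^2(0,+\infty)$ as $j\to+\infty$.
\item For $k=0,1$,
\begin{equation}\label{PR2}
|\partial_y^k(K-Q)|+|\partial_y^k(f'(W)-V)|\lesssim b\jb y^{-2},\qquad|\partial_y^k\Psi|\lesssim b^2\jb y^{-2}.
\end{equation}
\item If $r=\Lambda W-\Lambda_0Q$ or $r=W'-Q'$, then $r\in H^1$ and
\begin{equation}\label{PR3}
\|r\|_Z\lesssim b^{2/3},\qquad\|r\|_\infty\lesssim b,\qquad|r(y)|\lesssim b\jb y^{-1}\ \text{ for }y\geq0.
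\end{equation}
\item $|E(W)|\lesssim b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{GS}, $\Qp-Q$ and $f'(\Qp)-V$ are $O(b)$ in each Schwartz seminorm. We also use repeatedly
\begin{equation}\label{EL}
|w^{(k)}|\lesssim_kb\jb{by}^{-\alpha},\qquad|\tau(by)-1|\lesssim b|y|,\qquad b^2\jb{by}^{-2}\leq\jb y^{-2}.
\end{equation}

We start with (1) and (3). We have
$$w'=bP'\tau(by)+b^2P\tau'(by),\qquad\Lambda w=byP'\tau(by)+bP\,(\Lambda\tau)(by).$$
By \eqref{TAU}, $\tau'$ and $\Lambda\tau$ are bounded in $H^1$. This gives the pointwise bounds, as well as $\|r\|_2\lesssim b^{1/2}$ and $\|w'\|_2+\|r'\|_2\lesssim b$. Then \eqref{SOB} gives $\|r\|_Z\lesssim b^{2/3}$. The $L^6$ bound follows from \eqref{EL}. For fixed $p$ we have $|W^{(k)}|\leq C_{p,k}\jb y^{-\alpha-k}$. By \eqref{SOB}, the $Z$ norm of $(\chi(2^{-j-1}\cdot)-\chi(2^{-j}\cdot))W$ is thus at most $C_p2^{j(\sigma_c-1/3)}$, which is summable. Convergence in $L^2(0,+\infty)$ is clear.

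For (2), let $O_*(a)$ denote a function whose derivatives of order $0,1,2$ are $O(a\jb y^{-2})$. By \eqref{TAU}, \eqref{EL} and the decay of $P$ on the right,
\begin{gather*}
w''=O_*(b),\qquad w'''=bP'''+O_*(b^2),\\
b\Lambda w-w'=(b^2y-b)P'\tau(by)+b^2P\,(\Lambda\tau-\tau')(by)=-bP'+O_*(b^2).
\end{gather*}
Taylor's formula gives
\begin{align*}
f(W)&=f(\Qp)+f'(\Qp)w+f(w)+\Qp w^2\int_0^1\!\!\int_0^1(1-t)f'''(t'\Qp+tw)\,dt\,dt',\\
f'(W)&=f'(\Qp)+f'(w)+\Qp w\int_0^1\!\!\int_0^1f'''(t'\Qp+tw)\,dt\,dt'.
\end{align*}
Here $f$ is bounded in $C^5$ on bounded sets, uniformly in $p$. As $\alpha(p-1)=2$, \eqref{EL} shows that $f(w)$ and $f'(w)$ are $O_*(b^2)$. Hence
$$f'(W)=V+O_*(b),\qquad K=\Qp+w''+bVP+O_*(b^2)=Q+O_*(b),$$
and
$$\Psi=b\big(\Lambda_0Q-(LP)'\big)+O_*(b^2)+\big(O_*(b^2)\big)'.$$
The first term vanishes by \eqref{P}, which proves \eqref{PR2}.

Finally, \eqref{PO} gives $E(\Qp)=\frac{p-5}{2(p+3)}\|\Qp\|_2^2$. Therefore
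\begin{align*}
E(W)&=E(\Qp)-(\Qp,w)+O\Big(\int w'^2+\Qp^{p-1}w^2+|w|^{p+1}\Big)\\
&=\frac{p-5}{16}\|Q\|_2^2-b(P,Q)+O(b^2).
\end{align*}
The two main terms cancel by \eqref{P} and the definition of $b$.
\end{proof}

\subsection{The open set of initial data}
\begin{definition}\label{DATA}
We set
$$\mathcal O_p=\big\{u_0\in H^1:\ \|u_0-W\|_Z+\|u_0-W\|_{L^2(0,+\infty)}<b^2\big\}.$$
\end{definition}
This set is open in $H^1$ by \eqref{SOB}. It contains $\chi(2^{-j}\cdot)W$ for large $j$.

\subsection{Setting up the bootstrap}
Let $u_0\in\mathcal O_p$. We write
\begin{equation}\label{GD}
u(t,x)=\frac1{\lambda(t)^\alpha}\big(W+\e(t)\big)\Big(\frac{x-x(t)}{\lambda(t)}\Big),\qquad\lambda(0)=1,\quad x(0)=0,
\end{equation}
and determine the parameters by requiring that
\begin{equation}\label{OC}
(\e(t),yQ')\ \text{ and }\ (\e(t),y\Lambda_0Q)\ \text{ do not depend on }t.
\end{equation}
These two scalar products are $C^1$ functions of $(t,\lambda,x)$, since $u\in C^1([0,T),H^{-2})$. By \eqref{ND}, their Jacobian in $(\lambda,x)$ is invertible when $W+\e$ is uniformly close to $Q$. So the implicit function theorem determines $C^1$ parameters, locally and uniquely, near any time at which $\|\e\|_Z$ is small. The map $t\mapsto W+\e(t)$ is continuous in $H^1$.

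Let $[0,T^*)\subset[0,T)$ be the largest interval on which these parameters exist and
\begin{equation}\label{BS}
\|\e(t)\|_Z\leq b^{\frac{13}{12}}.
\end{equation}
We have $T^*>0$ because $\|\e(0)\|_Z<b^2$. The theorem will follow from:

\begin{proposition}\label{TRAP}
For $b$ small, $T^*=T$ and $\|\e(t)\|_Z\lesssim b^{\frac98}$ on $[0,T)$.
\end{proposition}

In the next two sections we work on $[0,T^*)$.

\section{Modulation equations}
We use the rescaled time $s=\int_0^t\lambda^{-3}$, and set
\begin{gather*}
\beta=-\frac{\lambda_s}\lambda,\qquad c=\frac{x_s}\lambda,\qquad m=|\beta-b|+|c-1|,\\
\mathcal N=\int\frac{\e_y^2+\e^2}{\jb y^2}\lesssim\|\e\|_Z^2.
\end{gather*}
Inserting \eqref{GD} in \eqref{CP}, we find
\begin{equation}\label{EQ}
\e_s+\beta\Lambda\e-c\e_y+\e_{yyy}=h-\big(f'(W)\e+\mathcal R\big)_y,
\end{equation}
where $\mathcal R=f(W+\e)-f(W)-f'(W)\e$ and
\begin{gather*}
h=-\beta\Lambda W+cW'-K'=h_0+h_1-\Psi,\\
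h_0=(b-\beta)\Lambda_0Q+(c-1)Q',\\
h_1=(b-\beta)(\Lambda W-\Lambda_0Q)+(c-1)(W'-Q').
\end{gather*}
Since $W$ and $\e$ are bounded, Taylor's formula gives $|\mathcal R|\lesssim(|W|^3+|\e|^3)\e^2$ and $|\mathcal R_y|\lesssim|W'|\e^2+|\e\e_y|$. Also $f''(W+t\e)=20Q^3+O(b)$ uniformly for $t\in[0,1]$. Thus
\begin{equation}\label{NL}
\|\mathcal R\|_{H^1}\lesssim\|\e\|_Z^2,\qquad\mathcal R=\big(10Q^3+O(b)\big)\e^2.
\end{equation}
We remove from the energy its constant and linear parts:
\begin{equation}\label{EN}
\mathcal E=E(W+\e)-E(W)+(K,\e)=\lambda^{2(1-\sigma_c)}E(u_0)-E(W)+(K,\e).
\end{equation}
Then $2\mathcal E$ differs from $\int(\e_y^2-f'(W)\e^2)$ by $O(\int|W|^3|\e|^3+\e^6)=O(\|\e\|_Z^3)$. By \eqref{PR2} and \eqref{BS},
\begin{equation}\label{EN2}
2\mathcal E=\int(\e_y^2-V\e^2)+O(b\|\e\|_Z^2).
\end{equation}

\begin{proposition}
The following estimates hold.
\begin{enumerate}
\item Control of the parameters:
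\begin{equation}\label{MOD}
m\lesssim\mathcal N^{\frac12}+b^2\lesssim b^{\frac{13}{12}}.
\end{equation}
\item Linearized flow: for each fixed $g\in\mathcal S$,
\begin{equation}\label{LIN}
\frac d{ds}(\e,g)=-(\e,Lg')+(h_0,g)+O(b^2).
\end{equation}
\item Almost orthogonality:
\begin{equation}\label{AO}
\ell(\e)\lesssim b^2.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Pair \eqref{EQ} with $g$ and move all derivatives onto $g$. Since $\|\e\|_\infty\lesssim b$, the estimates \eqref{PR2}, \eqref{PR3} and \eqref{NL} give \eqref{LIN} with the error $O(b^2+bm)$. For $g=yQ'$ and $g=y\Lambda_0Q$ the left side vanishes by \eqref{OC}. Then \eqref{ND} gives $m\lesssim\mathcal N^{1/2}+b^2+bm$. This proves \eqref{MOD}, and hence \eqref{LIN}.

In particular $\beta>0$, so $\lambda\leq1$. We have $|\mathcal E|+|E(W)|\lesssim b^2$ by \eqref{EN2} and Lemma \ref{PR}. At $t=0$, \eqref{EN} therefore gives $|E(u_0)|\lesssim b^2$, and at later times it gives $|(K,\e)|\lesssim b^2$. Since $|(K-Q,\e)|\lesssim b\|\e\|_\infty$, we get $|(\e,Q)|\lesssim b^2$. The other two terms of $\ell(\e)$ keep their initial values, which are $O(b^2)$.
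\end{proof}

\section{The monotonicity formula}
We need one property of the fixed operator $L$. It is proved in Appendix A.

\begin{lemma}[Coercivity and corrected virial estimate]\label{VIR}
There exist $\mu_0>0$, real numbers $a_1,\dots,a_n$, and functions $g_1,\dots,g_n\in\mathcal S$ orthogonal to $Q'$ and $\Lambda_0Q$, such that the quadratic form
$$H(\eta)=\int\big(3\eta_y^2+\eta^2-(V-yV')\eta^2\big)+2\sum_ja_j(\eta,g_j)(\eta,Lg_j')$$
satisfies, for all $\eta\in H^1$,
$$\min\big\{(L\eta,\eta),\,H(\eta)\big\}\geq\mu_0\|\eta\|_{H^1}^2-\mu_0^{-1}\ell(\eta)^2.$$
\end{lemma}

\begin{remark}
The virial inequality of \cite{MM1}, used in \cite{MMR,L1}, says that the finite sum may be omitted. Allowing it costs one line below and makes a soft proof possible.
\end{remark}

Let $B\geq1$ be a large constant and $\kappa>0$ a small one. We choose $B$ first, then $\kappa$, and then $p^*$. With $\theta=b^{3/4}$, define the weights
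$$\zeta=\frac1{1+|y|/B},\qquad\varphi=1+\frac{y\zeta}B,\qquad\rho=\jb{by}^{-\theta},\qquad\omega=\varphi\rho.$$
Then $\varphi'=\zeta^2/B$ is Lipschitz, $\varphi=\zeta$ for $y\leq0$, and $1\leq\varphi\leq2$ for $y\geq0$. Since $\rho\geq\zeta$ when $b\leq1/B$, we have $\zeta^2\leq\omega\leq2$. Our Lyapunov functional is
$$\mathcal F=2\mathcal E+\mathcal M+\frac1B\mathcal G+\kappa\mathcal X,$$
where
$$\mathcal M=\int\omega\e^2,\qquad\mathcal G=\sum_ja_j(\e,g_j)^2,\qquad\mathcal X=\||D|^{1/3}\e\|_2^2.$$
Although $\e\notin L^2$, the term $\mathcal M$ is finite, because
\begin{equation}\label{MFIN}
\mathcal M\leq2\|\e\|_{L^2(0,+\infty)}^2+\|\zeta\|_{3/2}\|\e\|_6^2.
\end{equation}

\begin{proposition}[Monotonicity formula]\label{MF}
There are universal constants $B$, $\kappa$, $\mu>0$ such that, for $b$ small, we have:
\begin{enumerate}
\item Lyapunov control:
\begin{equation}\label{MF1}
\mathcal F_s+\mu b^{\frac74}\mathcal F\lesssim b^4.
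\end{equation}
\item Coercivity:
\begin{equation}\label{MF2}
\mu\|\e\|_Z^2-\mu^{-1}b^4\leq\mathcal F\lesssim\|\e\|_Z^2+\mathcal M.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The identities \eqref{KATO} and \eqref{FRAC} below are justified by approximation. On a compact time interval, $u$ solves the Airy equation with the source $-f(u)_x\in C_tL^2$. Mollifying and truncating in $x$ gives approximations which converge to $u$ in $C_tH^1$, and whose sources converge in $C_tL^2$. We compute with them, keeping the same $\lambda(t)$ and $x(t)$. The identities contain at most one derivative of $\e$ and pass to the limit.

\subsection*{Step 1 \normalfont{Negligible terms}}
Let $\mathcal D=\mathcal N+b\|\e\|_Z^2$. We call a quantity \emph{negligible} if its absolute value is at most
$$C_B\big(b^{\frac1{12}}\mathcal D+b^2\mathcal D^{\frac12}+b^4\big),$$
and we write $\simeq$ for equality up to such a quantity. By \eqref{BS} and \eqref{MOD}, the following are negligible:
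\begin{equation}\label{NEG}
b^{\frac14}\mathcal N,\quad b^2(m+\mathcal N^{\frac12}),\quad b^{\frac23}m\|\e\|_Z,\quad b^{\frac{13}{12}}\|\e\|_Z^2,\quad\|\e\|_Z^3.
\end{equation}
Since $\|\jb{by}^{-1}\|_{3/2}\sim b^{-2/3}$, H\"older's inequality provides one more negligible term:
\begin{equation}\label{KEY}
b\theta\int\frac{\e_y^2+\e^2}{\jb{by}}\lesssim b\theta\big(\|\e_y\|_2^2+b^{-\frac23}\|\e\|_6^2\big)\lesssim b^{\frac{13}{12}}\|\e\|_Z^2.
\end{equation}

\subsection*{Step 2 \normalfont{The energy}}
Let $\mathcal L=-\partial_y^2-f'(W)$ and $\gamma=2(1-\sigma_c)=1+2\alpha$. The definition of $K$ gives $\mathcal LW'=-K'$ and $\mathcal L\Lambda W=-(\Lambda+2)K$. Hence
$$(K,\e_y)=(\mathcal LW',\e),\qquad(K,\Lambda\e)=(\mathcal L\Lambda W,\e)+\gamma(K,\e).$$
Also $(K,W')=(K,K')=0$, so $(K,h)=\gamma\beta E(W)$ by \eqref{PO}. Pairing \eqref{EQ} with $K$, we obtain
$$\frac d{ds}(K,\e)=-\gamma\beta\big[(K,\e)-E(W)\big]+(\e,\mathcal Lh)+(K',\mathcal R).$$
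By the second expression in \eqref{EN}, this means that
$$\mathcal E_s+\gamma\beta\mathcal E=(\e,\mathcal Lh)+(K',\mathcal R).$$

By \eqref{EN2} and \eqref{MOD}, $2\gamma\beta\mathcal E\simeq2b\|\e_y\|_2^2$. By \eqref{PR2} and \eqref{NL}, $2(K',\mathcal R)=\int V'\e^2+O(b\mathcal N)$. In $(\e,\mathcal Lh)=(\e_y,h_y)-(f'(W)\e,h)$, the contribution of $h_1$ is $O(b^{2/3}m\|\e\|_Z)$, and that of $\Psi$ is $O(b^2\mathcal N^{1/2})$. Lastly, by \eqref{ID}, \eqref{PR2} and \eqref{AO},
$$(\e,\mathcal Lh_0)=2(\beta-b)(\e,Q)-(\e,h_0)+O(bm\|\e\|_Z)\simeq-(\e,h_0).$$
We conclude that
\begin{equation}\label{DE}
2\mathcal E_s\simeq-2b\|\e_y\|_2^2+\int V'\e^2-2(\e,h_0).
\end{equation}

\subsection*{Step 3 \normalfont{The weighted mass}}
In this step constants may depend on $B$. Multiplying \eqref{EQ} by $2\omega\e$ gives Kato's identity \cite{Ka}:
\begin{equation}\label{KATO}
\begin{split}
\mathcal M_s={}&-\int\big(3\omega'\e_y^2+2\omega''\e\e_y+c\omega'\e^2\big)+\beta\int(y\omega'+2\sigma_c\omega)\e^2\\
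&+\int\big(f'(W)\omega'-(f'(W))_y\omega\big)\e^2+2(\mathcal R,(\omega\e)_y)+2(\omega\e,h).
\end{split}
\end{equation}
We have $|\varphi'|+|\varphi''|\lesssim\jb y^{-2}$ and
$$|\rho'|+|\rho''|\lesssim\frac{b\theta}{\jb{by}},\qquad|1-\rho|\lesssim b\theta|y|,\qquad y\rho'+\theta\rho=\frac{\theta\rho}{\jb{by}^2}.$$
It follows that
\begin{gather*}
|\omega'-\varphi'|+|\omega''-\varphi''|\lesssim\frac{b\theta}{\jb{by}},\\
\beta|y\omega'+\theta\omega|\lesssim\frac b{\jb y}+\frac{b\theta}{\jb{by}}\lesssim\frac{b^{1/4}}{\jb y^2}+\frac{b\theta}{\jb{by}}.
\end{gather*}
For the last inequality, either $\jb y\leq1/\theta$, or else $\jb{by}\leq2\theta\jb y$. By \eqref{NEG} and \eqref{KEY}, we may therefore replace, in the first line of \eqref{KATO}, $\omega$ by $\varphi$ and $c$ by $1$ in the first integral, and $y\omega'$ by $-\theta\omega$ in the second.

In the third integral, replacing $f'(W)$ by $V$ and $\omega$ by $\varphi$ costs $O(b\mathcal N)$. The term with $\mathcal R$ is $O(\|\e\|_Z^3)$, as $\|(\omega\e)_y\|_2\lesssim\|\e\|_Z$. Since $\omega\leq\zeta$ on the left, \eqref{PR3} gives
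$$|\omega h-\varphi h_0|\lesssim bm\jb y^{-1}+b^2\jb y^{-2}.$$
As $\jb y^{-1}\in L^{6/5}$, we get $(\omega\e,h)=(\varphi\e,h_0)+O(bm\|\e\|_6+b^2\mathcal N^{1/2})$. Altogether,
\begin{equation}\label{DM}
\begin{split}
\mathcal M_s\simeq{}&-\beta(\theta-2\sigma_c)\mathcal M+2(\varphi\e,h_0)\\
&-\int\big(3\varphi'\e_y^2+2\varphi''\e\e_y+(\varphi'-V\varphi'+V'\varphi)\e^2\big).
\end{split}
\end{equation}

\subsection*{Step 4 \normalfont{The virial term}}
Since $(h_0,g_j)=0$, \eqref{LIN} gives
$$\mathcal G_s\simeq-2\sum_ja_j(\e,g_j)(\e,Lg_j').$$
We add \eqref{DE} and \eqref{DM}, and set $\eta=\zeta\e\in H^1$:
\begin{equation}\label{SUM}
\Big(2\mathcal E+\mathcal M+\frac1B\mathcal G\Big)_s\simeq-2b\|\e_y\|_2^2-\beta(\theta-2\sigma_c)\mathcal M-\frac1B\mathcal J,
\end{equation}
where
\begin{align*}
\mathcal J={}&\int\big(3\zeta^2\e_y^2+4\zeta\zeta'\e\e_y+(1-V)\zeta^2\e^2+yV'\zeta\e^2\big)\\
&+2\sum_ja_j(\e,g_j)(\e,Lg_j')-2(\eta,yh_0).
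\end{align*}
In the rest of this step, implicit constants are independent of $B$. We have
\begin{equation}\label{LOC}
\e=\eta+\frac{|y|}B\eta,\qquad\zeta\e_y=\eta_y-\zeta'\e,\qquad|\zeta'\e|\leq\frac{|\eta|}B.
\end{equation}
Together with \eqref{AO} and \eqref{MOD}, this gives
\begin{equation}\label{LOC2}
\mathcal N\lesssim\|\eta\|_{H^1}^2,\qquad\ell(\eta)\lesssim b^2+B^{-1}\|\eta\|_2,\qquad m\lesssim\|\eta\|_{H^1}+b^2.
\end{equation}
Since $V$ and the $g_j$ are in $\mathcal S$, \eqref{LOC} also gives
$$\mathcal J=H(\eta)+O\big(B^{-1}\|\eta\|_{H^1}^2+m\,\ell(\eta)\big).$$
By Lemma \ref{VIR}, if $B$ exceeds a universal constant, then
\begin{equation}\label{JJ}
\mathcal J\geq\frac{\mu_0}2\|\eta\|_{H^1}^2-Cb^4\geq\mu_1\mathcal N-Cb^4
\end{equation}
for some universal $\mu_1>0$.

\subsection*{Step 5 \normalfont{The $\dot H^{1/3}$ norm}}
We pair \eqref{EQ} with $2|D|^{2/3}\e$. The terms $\e_y$ and $\e_{yyy}$ drop out, and by scaling
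\begin{equation}\label{FRAC}
\mathcal X_s+2\big(\tfrac13-\sigma_c\big)\beta\mathcal X=2\big(|D|^{2/3}\e,\,h-(f'(W)\e)_y-\mathcal R_y\big).
\end{equation}
The contributions of $h_1$ and $\mathcal R_y$ are $O(b^{2/3}m\|\e\|_Z)$ and $O(\|\e\|_Z^3)$, so they are negligible. For the other terms we claim that
\begin{equation}\label{FL}
|(|D|^{2/3}\e,g)|\lesssim\mathcal N^{\frac12}\|\jb yg\|_2.
\end{equation}
By density we may assume $\e,g\in\mathcal S$. Write $\e=(1+iy)k$. Then $\|k\|_{H^1}^2\lesssim\mathcal N$ and $\hat\e=\hat k-\partial_\xi\hat k$. After an integration by parts in $\xi$, the left side of \eqref{FL} is at most a constant times
$$\int|\hat k|\Big(|\xi|^{\frac23}\big(|\hat g|+|\partial_\xi\hat g|\big)+|\xi|^{-\frac13}|\hat g|\Big)d\xi\lesssim\|k\|_{H^1}\big(\|\hat g\|_{H^1}+\|\hat g\|_\infty\big),$$
because $|\xi|^{-1/3}\in L^2(-1,1)$. As $\|\hat g\|_\infty\lesssim\|\hat g\|_{H^1}\sim\|\jb yg\|_2$, the claim follows.

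We apply it to $g=h_0-\Psi-(f'(W)\e)_y$. By \eqref{PR2} and \eqref{MOD}, $\|\jb yg\|_2\lesssim\mathcal N^{1/2}+b^2$. Hence, up to a negligible term,
\begin{equation}\label{DX}
\mathcal X_s\leq-\frac b2\mathcal X+C_1\mathcal N,
\end{equation}
with $C_1$ universal.

\subsection*{Step 6 \normalfont{Coercivity and conclusion}}
By \eqref{LOC}, \eqref{LOC2} and Lemma \ref{VIR}, if $B$ exceeds a universal constant, then
\begin{align*}
\int\big(\zeta^2\e_y^2+\zeta^2\e^2-V\e^2\big)+\frac1B\mathcal G&=(L\eta,\eta)+O\big(B^{-1}\|\eta\|_{H^1}^2\big)\\
&\geq\frac{\mu_0}4\int\zeta^2\e_y^2-Cb^4.
\end{align*}
We now fix $B$, and set $\kappa=\mu_1/(2BC_1)$. Add $\int(1-\zeta^2)\e_y^2+\kappa\mathcal X$ to both sides. Using $\omega\geq\zeta^2$ and \eqref{EN2}, we obtain the lower bound in \eqref{MF2} for $b$ small. The upper bound is immediate from \eqref{EN2}.

For $b$ small, $\beta(\theta-2\sigma_c)\geq\frac12b^{7/4}$. So \eqref{SUM}, \eqref{JJ} and \eqref{DX} give, for a universal $\mu_2>0$,
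$$\mathcal F_s+2\mu_2\mathcal D+\tfrac12b^{\frac74}\mathcal M\leq C\big(b^{\frac1{12}}\mathcal D+b^2\mathcal D^{\frac12}+b^4\big)\leq\mu_2\mathcal D+C'b^4.$$
Since $b^{7/4}\mathcal F\lesssim\mathcal D+b^{7/4}\mathcal M$ by \eqref{MF2}, this proves \eqref{MF1}.
\end{proof}

\section{Existence and stability of the blow-up regime}

\subsection{Closing the bootstrap}
We prove Proposition \ref{TRAP}. Definition \ref{DATA}, \eqref{MFIN} and \eqref{MF2} give $\mathcal F(0)\lesssim b^4$. Integrating \eqref{MF1} and using \eqref{MF2} again, we find
$$\|\e\|_Z^2\lesssim b^{4-\frac74}=b^{\frac94}\quad\text{on }[0,T^*).$$
As $\frac98>\frac{13}{12}$, this improves \eqref{BS} by a factor $2$ when $b$ is small. By \eqref{GD} and Lemma \ref{PR},
\begin{equation}\label{SIZE}
\|u_x\|_2\sim\lambda^{\sigma_c-1},\qquad\|u\|_\infty\lesssim\lambda^{-\alpha},\qquad\int|u|^{p+1}\lesssim\lambda^{2\sigma_c-2}.
\end{equation}
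Suppose that $T^*<T$. Then $\lambda$ is bounded below on $[0,T^*)$, so $\lambda_t=-\beta\lambda^{-2}$ and $x_t=c\lambda^{-2}$ are bounded. The parameters thus have limits at $T^*$. The implicit function theorem extends them beyond $T^*$, and \eqref{BS} persists by continuity. This contradiction shows that $T^*=T$. \qed

\subsection{Proof of Theorem \ref{MT}}
Let $u_0\in\mathcal O_p$. Then \eqref{T0} holds with $\tilde\e=w+\e$, since $\|\tilde\e\|_\infty+\|\tilde\e_y\|_2\lesssim b$.

\subsubsection*{{\bf Step 1}}{\it Blow-up and its rate}.

By \eqref{MOD} and Proposition \ref{TRAP},
$$(\lambda^3)_t=-3\beta=-3b\big(1+O(b^{\frac18})\big).$$
Since $\lambda>0$, $T$ is finite. The blow-up criterion and \eqref{SIZE} show that $\lambda(t)\to0$ as $t\to T$. Integrating from $t$ to $T$ gives \eqref{T2}. Moreover, for $a>0$,
\begin{equation}\label{INT}
\int_t^T\lambda^{a-3}dt'\leq-\frac2b\int_t^T\lambda^{a-1}\lambda_t\,dt'=\frac{2\lambda(t)^a}{ab}.
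\end{equation}

\subsubsection*{{\bf Step 2}}{\it The blow-up point}.

We have $|x_t|\leq2\lambda^{-2}$. By \eqref{INT}, $x(T)$ exists and
\begin{equation}\label{XT}
|x(T)-x(t)|\leq4\lambda(t)/b.
\end{equation}

\subsubsection*{{\bf Step 3}}{\it Convergence below scaling}.

In this step constants may depend on $p$ and $u_0$. Let $z(t)=e^{t\partial_x^3}u(t)$. By \eqref{SIZE} and the conservation of mass,
$$\|z_t\|_2=\|f(u)_x\|_2\leq p\|u\|_\infty^{p-1}\|u_x\|_2\lesssim\lambda^{\sigma_c-3},\qquad\|z\|_{H^1}\lesssim\lambda^{\sigma_c-1}.$$
Define $t_j$ by $\lambda(t_j)=2^{-j}$. For $t\in[t_j,t_{j+1}]$, the difference $z(t)-z(t_j)$ is $O(2^{-j\sigma_c})$ in $L^2$ by \eqref{INT}, and $O(2^{j(1-\sigma_c)})$ in $H^1$. Interpolation gives
$$\|z(t)-z(t_j)\|_{H^\sigma}\lesssim2^{-j(\sigma_c-\sigma)}.$$
For $0\leq\sigma<\sigma_c$ this is summable, so $z(t)$ converges in $H^\sigma$ as $t\to T$. So does $u(t)=e^{-t\partial_x^3}z(t)$. The embedding $H^\sigma\subset L^{2/(1-2\sigma)}$ completes the proof of (3).

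\subsubsection*{{\bf Step 4}}{\it The singularity of $u^*$}.

Let $A=b^{-3/2}$ and $0<R\leq A$. Choose $t$ such that $R=A\lambda(t)$, and let $G(x)=\chi((x-x(T))/R)$. On $[t,T)$ we have $\lambda\leq R$, so Kato's identity and \eqref{SIZE} give
$$\Big|\frac d{dt'}\int u^2G\Big|=\Big|\int\Big(-3u_x^2G'+u^2G'''+\frac{2p}{p+1}|u|^{p+1}G'\Big)\Big|\lesssim\frac{\lambda^{2\sigma_c-2}}R.$$
By \eqref{INT} and the convergence in $L^2$,
$$\Big|\int|u^*|^2G-\int u(t)^2G\Big|\lesssim\frac{\lambda(t)^{2\sigma_c}}{bA}=b^{\frac12}\lambda(t)^{2\sigma_c}.$$
In the variable $y=(x-x(t))/\lambda(t)$, the function $G$ is supported in an interval of length $4A$, and by \eqref{XT} it equals $1$ for $|y|\leq A/2$. Since $\|\tilde\e\|_\infty\lesssim b$,
$$\lambda(t)^{-2\sigma_c}\int u(t)^2G=\int\Qp^2+O(b+Ab^2)=\int\Qp^2+O(b^{\frac12}).$$
As $A^{2\sigma_c}=1+O(b|\log b|)$, we have shown that for all $0<R\leq A$,
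$$\frac1{R^{2\sigma_c}}\int\chi\Big(\frac{x-x(T)}R\Big)|u^*|^2=\int\Qp^2+O(b^{\frac12}).$$
The indicator function of $\{|x-x(T)|<R\}$ lies between the cut-offs of radii $R/2$ and $R$, and $2^{2\sigma_c}=1+O(b)$. This proves \eqref{T4}.

If $u^*\in L^q$ for some $q\geq q_c$, then $u^*\in L^{q_c}_{\rm loc}$, and H\"older's inequality gives
$$\frac1{R^{2\sigma_c}}\int_{|x-x(T)|<R}|u^*|^2\lesssim\|u^*\|_{L^{q_c}(|x-x(T)|<R)}^2\to0\quad\text{as }R\to0.$$
This contradicts \eqref{T4}, and Theorem \ref{MT} is proved. \qed

\appendix
\section{Proof of Lemma \ref{VIR}}
The virial form is coercive up to a compact term. As in the commutator method of E. Mourre \cite{Mo}, this term can be removed because the linearized flow has no eigenvectors.

Let $\mathcal H=\{\eta\in H^1:\ell(\eta)=0\}$. Every $\eta\in H^1$ is within $O(\ell(\eta))$ of $\mathcal H$ in $H^1$, so it suffices to prove coercivity on $\mathcal H$. Let $N=\operatorname{span}\{Q',\Lambda_0Q\}$. By \eqref{ID}, \eqref{ND} and \eqref{WE},
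\begin{equation}\label{A1}
N=\{e\in H^1:Le\in\R Q\},\qquad N\perp Q,\qquad N\cap\mathcal H=\{0\}.
\end{equation}

\subsection*{Step 1 \normalfont{Coercivity of $L$}}
By \eqref{WE}, $L\geq0$ on $\mathcal H$. Suppose that $\eta_k\in\mathcal H$, $\|\eta_k\|_{H^1}=1$ and $(L\eta_k,\eta_k)\to0$. A weak limit $\eta\in\mathcal H$ satisfies $\int V\eta^2=1$ and $(L\eta,\eta)\leq0$. It therefore minimizes the form on $Q^\perp$, so $L\eta\in\R Q$. This contradicts \eqref{A1}.

From now on we equip $\mathcal H$ with the scalar product $[\eta,e]=(L\eta,e)$. Its norm is equivalent to the $H^1$ norm.

\subsection*{Step 2 \normalfont{The linearized flow}}
For $e\in\mathcal H\cap H^4$ we have $(Le)'\perp Q$. By \eqref{ND} and \eqref{A1}, there is a unique $\mathcal Ae\in\mathcal H$ with $\mathcal Ae-(Le)'\in N$, and
\begin{equation}\label{A2}
[\eta,\mathcal Ae]=(\eta,L(Le)')\quad\text{for all }\eta\in\mathcal H.
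\end{equation}
So $\mathcal A$ is skew-symmetric. If $\eta$ is in the domain of its adjoint, the right side of \eqref{A2} is $H^1$-bounded in $e$ on $\mathcal H\cap H^4$, hence on $H^4$. Then $L(L\eta)'\in H^{-1}$, and $\eta\in H^4$ by elliptic regularity. Thus $\mathcal A$ is skew-adjoint, and by Stone's theorem it generates a group $U(t)$ of isometries of $\mathcal H$.

\subsection*{Step 3 \normalfont{Absence of eigenvectors}}
We use the dual virial identity of Y. Martel \cite{M}, in the form given in \cite{MM2}. Let $\phi=-Q'/Q=\tanh2y$. From $\phi'=2(1-\phi^2)$ and $V=\frac{15}2\phi'$ we compute
$$\phi'-\phi'''-(V\phi)'=(21\phi^2-6)\phi'=3\phi^2\phi'-3(\phi\phi')'.$$
Hence, for complex valued $v\in H^3$,
\begin{equation}\label{A3}
\begin{split}
-2\operatorname{Re}\int\phi\bar v\,Lv'&=\int3\phi'|v'|^2+\big(\phi'-\phi'''-(V\phi)'\big)|v|^2\\
&=3\int\phi'|v'+\phi v|^2.
\end{split}
\end{equation}
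Suppose that $\mathcal Ae=i\nu e$, with $\nu\in\R$, in the complexification of $\mathcal H$. Let $v=Le$. Then $v'-i\nu e$ lies in the complex span of $N$, so $v\in H^3$ and $Lv'-i\nu v\in\mathbb CQ$. Since $(\phi Q,v)=-(Q',Le)=0$, the left side of \eqref{A3} vanishes. So $v'+\phi v=0$, that is, $Le\in\mathbb CQ$. By \eqref{A1}, $e=0$.

\subsection*{Step 4 \normalfont{The finite rank correction}}
For $e\in\mathcal H\cap\mathcal S$, define a symmetric operator on $\mathcal H$ by
$$T_e\eta=[\eta,e]\mathcal Ae+[\eta,\mathcal Ae]e.$$
We claim that the $T_e$ span a dense subspace of the symmetric Hilbert--Schmidt operators. Let $S$ be such an operator, orthogonal to every $T_e$. This means that $[Se,\mathcal Ae]=0$ for $e\in\mathcal H\cap\mathcal S$, hence by density for $e\in\mathcal H\cap H^4$. Then $[SU(t)e,U(t)e]$ is constant in $t$, so $S$ commutes with $U(t)$. If $S\neq0$, it has a nonzero eigenvalue, whose eigenspace is finite dimensional and invariant under $U(t)$. The complexification of this eigenspace contains an eigenvector of $\mathcal A$, contrary to Step 3. The claim follows.

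The span of the $T_e$ is therefore dense, in operator norm, among the compact symmetric operators. The form $\int(V-yV')\eta^2$ is compact on $\mathcal H$. So there are $a_j\in\R$ and $e_j\in\mathcal H\cap\mathcal S$, finitely many, such that
$$\Big|\int(V-yV')\eta^2-\sum_ja_j[T_{e_j}\eta,\eta]\Big|\leq\frac12\|\eta\|_{H^1}^2\quad\text{for all }\eta\in\mathcal H.$$
Set $g_j=Le_j\in\mathcal S$. By \eqref{ID}, $g_j$ is orthogonal to $Q'$ and $\Lambda_0Q$. By \eqref{A2}, $[T_{e_j}\eta,\eta]=2(\eta,g_j)(\eta,Lg_j')$. Hence $H(\eta)\geq\frac12\|\eta\|_{H^1}^2$ on $\mathcal H$, and Lemma \ref{VIR} is proved. \qed

\end{document}
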